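\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\Mc{\mathcal{M}}
\def\Cc{\mathcal{C}}
\def\Hc{\mathcal{H}}
\def\Vc{\mathcal{V}}
\def\Sbf{\mathbf{S}}
\def\Ibf{\mathbf{I}}
\def\pr{\mathbf{p}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\hP{\widehat{\P}}
\def\no{\noindent}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
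\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1:}\ }

\title{Quasi-sure duality for multi-dimensional martingale optimal transport with no lower bound on the cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-sure duality theorems of Beiglb\"ock, Nutz \& Touzi \cite{BNT} and of De March \cite{DM} require a lower bound on the cost. We remove this bound. For every real-valued universally measurable cost with a finite primal value, there is no duality gap and the dual problem is attained by Borel functions. This holds for all marginals in dimensions 1 and 2, and in every dimension if the target measure has no singular continuous part. The Continuum Hypothesis is not used. The quasi-sure inequality refers to the transports of finite cost, and we show that it cannot refer to all martingale transports. When the transports of finite cost generate a single component, we also prove the classical pointwise duality for all finite Borel costs bounded from above. This martingale version of a theorem of Beiglb\"ock \& Schachermayer \cite{BS} covers all irreducible marginals on the line and all strictly irreducible marginals in any dimension. It fails for some irreducible marginals in the plane.
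\end{abstract}

\section{Introduction}

Martingale optimal transport consists in maximizing the expectation of a cost $c(X,Y)$ over the laws of one-step martingales $(X,Y)$ with given marginals $\mu$ and $\nu$. It comes from robust superhedging, see Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHLP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT}. The dual problem asks for the cheapest portfolio $\varphi(X)+\psi(Y)+h(X)\cdot(Y-X)$ which dominates $c$.

On the line, Beiglb\"ock, Nutz \& Touzi \cite{BNT} obtained duality and dual attainment for all upper semianalytic $c\ge0$, by requiring the domination only quasi-surely. De March \cite[Theorem 3.2]{DM} extended this to $\R^d$ by means of the irreducible convex paving of De March \& Touzi \cite{DMT}; see also \cite{GKL,OS}. His theorem needs an assumption. He verifies it for $d\le2$, for $d=3$ with $\nu$ absolutely continuous, for some special pavings, and in general under the Continuum Hypothesis. Later attainment results, such as \cite{BBST,CLS}, concern irreducible marginals and semicontinuous or specific costs.

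The lower bound on $c$ is essential to the proofs in \cite{BNT,DM}. They rest on Choquet's capacitability theorem, and the primal value is not continuous along increasing sequences of costs which are unbounded from below. The bound excludes, for instance, the minimization of a nonnegative cost which blows up near the diagonal. An example in \cite[Section 8]{BNT} shows that it cannot simply be dropped. In standard optimal transport, on the other hand, Beiglb\"ock \& Schachermayer \cite{BS} proved that this bound can be replaced by finiteness of the cost.

Our objective is to prove the corresponding results for martingale transports. Theorem \ref{thm:duality} gives duality and attainment for all universally measurable costs $c>-\infty$. It applies if $d\le2$, and in every dimension if $\nu$ is the sum of an absolutely continuous and a discrete measure. Theorem \ref{thm:pointwise} gives pointwise duality with integrable dual functions. To our knowledge both are new even for $d=1$. We do not treat all marginals: if $d\ge3$ and $\nu$ has a singular continuous part, we need Assumption \ref{ass}. For $c\ge0$ it follows from each of the geometric conditions of \cite[Proposition 3.10]{DM}, but we do not recover the part of \cite{DM} which relies on additional axioms.

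The proof does not use capacitability of the dual value. Since the cost is finite, a transport can be perturbed along any finite configuration of points, provided that the perturbation has a small enough weight. This produces a convex paving adapted to $c$, from which we deduce that the space of portfolios is closed. The Hahn--Banach theorem then gives a superhedge for each countable family of transports. Finally, the Lindel\"of property of the space of dual functions gives one superhedge for all transports.

Section \ref{sect:relaxed} introduces the paving and the dual problem. The main results are stated in Section \ref{sect:main}, and Section \ref{sect:examples} gives two examples which show their limits. The proofs are in Section \ref{sect:proofs}. Section \ref{sect:verif} verifies the assumptions.

\medskip
\no{\bf Notation}\quad We write $\interior$, $\cl$, $\conv$, $\aff$ and $\ri$ for the interior, closure, convex hull, affine hull and relative interior, and $\partial A:=\cl A\setminus\ri A$. The Lebesgue measure of $A$ is $|A|$, and $\Hc^k$ is the $k$-dimensional Hausdorff measure. Closed sets carry the Wijsman topology, and a relatively open convex set is identified with its closure when measurability is concerned.

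The canonical maps on $\Omega:=\R^d\times\R^d$ are $X$ and $Y$. We set $\varphi\oplus\psi:=\varphi(X)+\psi(Y)$, $h^\otimes:=h(X)\cdot(Y-X)$, and $\Gamma_x:=\{y:(x,y)\in\Gamma\}$. For a finite measure $\pi$ on $\Omega$, $\pi[f]$ is the integral of $f$, $\|\pi\|$ is the total mass, and $\pi_x$ is the conditional law of $Y$ given $X=x$. Measurable selections are given by the Jankov--von Neumann theorem, and are made Borel by a change on a null set.

\section{The relaxed dual problem}\label{sect:relaxed}

\subsection{Preliminaries}

We fix probability measures $\mu,\nu$ on $\R^d$ with finite first moments and in convex order. We denote by $\Mc(\mu,\nu)$ the weakly compact set of probability measures on $\Omega$ with marginals $\mu,\nu$ under which $\E[Y|X]=X$. A \emph{cost} is a universally measurable function $c:\Omega\to(-\infty,\infty]$ such that
\[
\Mc_c:=\big\{\P\in\Mc(\mu,\nu):\P[c^-]<\infty\big\}
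\]
is not empty. The primal problem is
\[
\Sbf_{\mu,\nu}(c):=\sup_{\P\in\Mc_c}\P[c].
\]
Unless otherwise stated, \emph{polar} means null under every $\P\in\Mc_c$, and \emph{quasi-surely} (q.s.) means outside a polar set. If $c$ is bounded from below, then $\Mc_c=\Mc(\mu,\nu)$ and these are the notions of \cite{BNT,DM}. By choosing rapidly decreasing weights we see that
\begin{equation}\label{eq:mix}
\text{every sequence in $\Mc_c$ has a convex combination in $\Mc_c$ with all weights positive.}
\end{equation}
Two finite measures $\pi,\pi'$ on $\Omega$ with finite first moments are \emph{competitors} if they have the same marginals and $\pi[h^\otimes]=\pi'[h^\otimes]$ for all bounded Borel $h$. We call $\pi$ a \emph{martingale measure} if $\pi[h^\otimes]=0$ for all such $h$.

\subsection{The paving associated to a cost}

\begin{Proposition}\label{prop:paving}
There is $\hP\in\Mc_c$ such that $\supp\P_X\subset\supp\hP_X$, $\mu$-a.s., for all $\P\in\Mc_c$. Let
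\[
I_c(x):=\ri\conv\supp\hP_x.
\]
For all $x,x'$ outside a $\mu$-null set, we have $x\in I_c(x)$, and the sets $I_c(x)$ and $I_c(x')$ are equal or disjoint.
\end{Proposition}

The proof is given in Subsection \ref{subsect:finite}. The sets $I_c(x)$ are called \emph{components}. For $c=0$ they form the irreducible convex paving of \cite{DMT}, and $(\mu,\nu)$ is \emph{irreducible} if $I_0(X)$ is $\mu$-a.s.\ constant. If $I_c(X)$ is a.s.\ constant, then it equals $\ri\conv\supp\nu$ and $(\mu,\nu)$ is irreducible.

\begin{Assumption}\label{ass}
Quasi-surely, at least one of the following holds:
\[
\mu[I_c(X)]>0,\qquad \dim I_c(X)\le1,\qquad Y\in I_c(X),\qquad \nu[\{Y\}]>0.
\]
\end{Assumption}

\subsection{Problem formulation}

A \emph{portfolio} is a function $g=\varphi\oplus\psi+h^\otimes$, where $\varphi,\psi:\R^d\to\R$ and $h:\R^d\to\R^d$ are Borel. It is \emph{classical} if $\varphi\in\L^1(\mu)$, $\psi\in\L^1(\nu)$ and $h$ is bounded. Its price $\pr(g):=\mu[\varphi]+\nu[\psi]$ then equals $\P[g]$ for all $\P\in\Mc(\mu,\nu)$. The pointwise and the quasi-sure dual problems are
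\begin{align*}
\Ibf_{\mu,\nu}(c)&:=\inf\big\{\pr(g):\ g\text{ classical},\ g\ge c\text{ on }\Omega\big\},\\
\Ibf^{qs}_{\mu,\nu}(c)&:=\inf\Big\{\sup_{\P\in\Mc_c}\P[g]:\ g\text{ portfolio},\ g\ge c\text{ q.s.}\Big\}.
\end{align*}
Clearly $\Sbf_{\mu,\nu}(c)\le\Ibf^{qs}_{\mu,\nu}(c)\le\Ibf_{\mu,\nu}(c)$. Non-integrable dual functions are thus priced under the transports of finite cost, as in \cite{BS}. We take a supremum, as in the extended integral $\nu\underline\ominus\mu$ of \cite{DM}, because $\P[g]$ may depend on $\P$; see Beiglb\"ock, Hasenbichler \& Pammer \cite{BHP}.

We shall use the two following known results.

\begin{itemize}
\item[(D)] If $c$ is bounded and continuous, then $\Sbf_{\mu,\nu}(c)=\Ibf_{\mu,\nu}(c)$, see \cite{BHLP,Zaev}. By approximation from above and compactness of $\Mc(\mu,\nu)$, this extends to upper semicontinuous costs bounded from above.
\item[(K)] Let $\P$ be a probability measure on $\Omega$. If a Borel subset of $\Omega^m$ is null under every probability measure whose $m$ marginals equal $\P$, then it is disjoint from $\Gamma^m$ for some Borel $\Gamma$ with $\P[\Gamma]=1$. See Kellerer \cite{Kellerer} and \cite[Proposition 2.1]{BGMS}.
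\end{itemize}

\section{Main results}\label{sect:main}

\subsection{Duality and attainability}

\begin{Theorem}\label{thm:duality}
Let $c:\Omega\to(-\infty,\infty]$ be any cost. Suppose that $d\le2$, or that $\nu$ has no singular continuous part, or more generally that Assumption \ref{ass} holds. Then:

\no{\rm (i)} $\Sbf_{\mu,\nu}(c)=\Ibf^{qs}_{\mu,\nu}(c)$.

\no{\rm (ii)} If $\Sbf_{\mu,\nu}(c)<\infty$, then $\Ibf^{qs}_{\mu,\nu}(c)$ is attained by a portfolio $g$.

\no{\rm (iii)} Suppose in addition that $c\ge b$ for an upper semicontinuous $b:\Omega\to(-\infty,0]$ with $\Mc_b=\Mc_c$. Then $g$ may be chosen as the quasi-sure limit of classical portfolios $g_n$, with $g_n\ge b$ on $\Omega$ and $\pr(g_n)\to\Sbf_{\mu,\nu}(c)$.
\end{Theorem}

The proof is in Subsection \ref{subsect:duality}. By (ii), all primal optimizers are concentrated on the single set $\{g=c\}$. Example \ref{ex:infinite} shows that the value $-\infty$ cannot be allowed.

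\begin{Remark}
Part (iii) applies to all $c\ge0$, with $b=0$, and to all upper semicontinuous costs, with $b=c\wedge0$. By Fatou's lemma, classical portfolios $g_n\ge b$ whose lower limit dominates $c$ q.s.\ always satisfy $\liminf_n\pr(g_n)\ge\Sbf_{\mu,\nu}(c)$. For these costs, the optimal price is therefore obtained from classical prices by a single passage to the limit. This takes the place of the iterated semi-closure which defines $\nu\overline\ominus\mu$ in \cite{DM}.
\end{Remark}

\subsection{Pointwise duality}

\begin{Theorem}\label{thm:pointwise}
Let $c:\Omega\to\R$ be a Borel cost which is bounded from above by a classical portfolio, and assume that $I_c(X)$ is $\mu$-a.s.\ constant. Then
\[
\Sbf_{\mu,\nu}(c)=\Ibf_{\mu,\nu}(c).
\]
Moreover $\Ibf^{qs}_{\mu,\nu}(c)$ is attained, and each optimizer dominates $c$ at every point of some set $A\times B$ with $\mu[A]=\nu[B]=1$.
\end{Theorem}

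This is the martingale counterpart of \cite[Theorems 1 and 2]{BS}. It is proved in Subsection \ref{subsect:pointwise}.

\subsection{On the assumptions}

The next two results give conditions which involve the marginals only.

\begin{Proposition}\label{prop:ass}
Assumption \ref{ass} holds for every cost if $d\le2$, or if $\nu$ has no singular continuous part, or if $\mu$ is discrete.
\end{Proposition}

\begin{Proposition}\label{prop:single}
Let $(\mu,\nu)$ be irreducible. Assume that $d=1$, or that $\supp\mu$ is a compact subset of $\ri\conv\supp\nu$. Then $I_c(X)$ is $\mu$-a.s.\ constant for every cost $c$.
\end{Proposition}

Both are proved in Section \ref{sect:verif}. The second case of Proposition \ref{prop:single} is called strict irreducibility in \cite{BHP}. By Example \ref{ex:plane}, irreducibility alone is not enough for Theorem \ref{thm:pointwise} when $d=2$.

\section{Examples}\label{sect:examples}

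\subsection{The value $-\infty$}

We adapt the irrational rotation of Ambrosio \& Pratelli \cite{AP}.

\begin{Example}\label{ex:infinite}
Let $d=1$, let $\mu(dx):=dx/(x\ln2)$ on $[1,2)$, and let $T$ be an irrational rotation of $[1,2)$. For Borel $s:[1,2)\to[0,1]$, let $\P^s$ be the martingale law under which $X\sim\mu$, and $x$ moves to $Tx+2$ with probability $\frac{xs(x)}{Tx+2}$, to $x+2$ with probability $\frac{x(1-s(x))}{x+2}$, and to $0$ otherwise. Let $\nu$ be the second marginal of $\P^{1/2}$. With $u:=\1_{[1,3/2)}-\1_{[3/2,2)}$, set
\[
c(x,Tx+2):=(Tx+2)u(x),\qquad c(x,x+2):=c(x,0):=0,\qquad c:=-\infty\text{ elsewhere}.
\]
Each element of $\Mc_c$ is some $\P^s$. The second marginal forces $s\circ T=s$ a.e., so $s$ is constant and $\Sbf_{\mu,\nu}(c)=0$. A dual optimizer would equal $c$, $\P^{1/2}$-a.s. Then $\chi(x):=\frac{\psi(x+2)-\psi(0)}{x+2}$ would satisfy $\chi+h=0$ and $\chi\circ T+h=u$ a.e. Hence $e^{i\pi\chi}\circ T=-e^{i\pi\chi}$, which contradicts the ergodicity of $T^2$.
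\end{Example}

\subsection{A duality gap for irreducible marginals in the plane}

In the next example, mass can pass from one cell to another only if it does so in infinitely many cells at once. The same mechanism underlies the examples of \cite{BHP}.

\begin{Example}\label{ex:plane}
There are an irreducible pair $(\mu,\nu)$ on $\R^2$ and a Borel cost $c:\Omega\to(-\infty,0]$ with the following properties: $\Mc_c$ is a singleton $\{\P^0\}$, $\Sbf_{\mu,\nu}(c)=-\frac12$, and $\P^0[g]\ge0$ for every portfolio $g$ which dominates $c$, $\Mc(\mu,\nu)$-q.s. In particular $\Ibf_{\mu,\nu}(c)=0$, and the inequality in $\Ibf^{qs}_{\mu,\nu}(c)$ cannot be required under all martingale transports.

\medskip\no\emph{The marginals.} Let $u_n:=(1,0)$ for odd $n$ and $u_n:=(0,1)$ for even $n$. Let $D_0=K_0:=(0,1)^2$. Obtain the rectangle $D_n$ by extending $D_{n-1}$ by one unit in the direction $u_n$, and set $K_n:=\interior(D_n\setminus D_{n-1})$. Thus $K_1=(1,2)\times(0,1)$, $K_2=(0,2)\times(1,2)$, and so on. For $i\ge1$ and $j\in\{i+1,i+2\}$, the boundaries of $K_i$ and $K_j$ share a segment of length at least $1$, whose normal $u_j$ points into $K_j$. Let $m_{ij}$ be its midpoint. Set $w_0:=0$ and, for $n\ge1$,
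\[
w_n:=2^{-n}\big(u_{n+1}-\tfrac14u_n\big),\qquad v_{n,n+1}:=w_n+w_{n-1},\qquad v_{n,n+2}:=-w_n.
\]
A direct computation gives $v_{ij}\cdot u_j\ge|v_{ij}|/5>0$ and
\begin{equation}\label{eq:flow}
\textstyle\sum_jv_{nj}=w_{n-1}=\sum_iv_{in},\qquad n\ge1.
\end{equation}
Let $a_{ij}:=m_{ij}-\frac{v_{ij}}{4|v_{ij}|}\in K_i$ and $b_{ij}:=m_{ij}+\frac{v_{ij}}{4|v_{ij}|}\in K_j$. For $n\ge1$, let $Z_n$ consist of those of these points which lie in $K_n$, and of the four corners of the rectangle obtained by moving the sides of $K_n$ inwards by $1/100$. It has at most eight points, and the $a_{ij},b_{ij}$ in it are interior to $\conv Z_n$. Let $Z_0:=[\frac23,\frac34]^2$. Let $\lambda_n$ be the uniform law on $Z_n$ and $x_n$ its barycenter. We define $\mu$ and $\nu$ as the marginals of
\[
\P^0:=\tfrac12\lambda_0(dx)\delta_x(dy)+\sum_{n\ge1}2^{-n-1}\delta_{x_n}\otimes\lambda_n.
\]
By \eqref{eq:flow} and $|v_{ij}|=O(2^{-i})$, the measure
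\[
\P^0+\eps\sum_{i,j}|v_{ij}|\,(\delta_{x_i}-\delta_{x_j})\otimes(\delta_{b_{ij}}-\delta_{a_{ij}})
\]
belongs to $\Mc(\mu,\nu)$ for small $\eps>0$. It charges $(x_n,b_{n,n+1})$, so the open sets $I_0(x_n)$ and $I_0(x_{n+1})$ meet, and therefore coincide. This common component contains $\interior\conv(Z_1\cup Z_2)\supset Z_0$. Hence $(\mu,\nu)$ is irreducible.

\medskip\no\emph{The cost.} Let $\ell_0:=0$. For $n\ge1$, take an affine function $\ell_n$ which is positive on $K_n$ and negative on $D_{n-1}$. Multiplying it by a large constant, inductively in $n$, we get $\ell_n>\ell_m$ on $Z_n$ for all $m\ne n$. Write $n(z):=n$ for $z\in K_n$. For $x,y\in\bigcup_nK_n$ set
\[
c(x,y):=-\big(|\ell_{n(x)}(y)|+|\ell_{n(y)}(y)|\big)\1_{\{n(x)\ne n(y)\}}-\1_{\{x=y\in Z_0\}},
\]
and let $c:=0$ elsewhere. The classical portfolios
\[
g_N:=\ell_{n(Y)}(Y)\1_{\{n(Y)\le N\}}-\ell_{n(X)}(Y)\1_{\{n(X)\le N\}}
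\]
vanish $\P^0$-a.s., so their price is $0$. They also satisfy $|g_N|\le c^-$ on $(\bigcup_nK_n)^2$. For $\P\in\Mc_c$, dominated convergence gives $\P[\ell_{n(Y)}(Y)-\ell_{n(X)}(Y)]=0$. Hence $n(X)=n(Y)$, $\P$-a.s., which forces $\P=\P^0$. Thus $\Sbf_{\mu,\nu}(c)=-\frac12$.

Now let $g\ge c$, $\Mc(\mu,\nu)$-q.s. Lemma \ref{lem:product} below, applied to the cost $0$, shows that $g\ge c$, $\mu\otimes\nu$-a.e. So $g\ge0$ on each $\{x_n\}\times Z_n$, $n\ge1$, and a.e.\ on $Z_0\times Z_0$. Lusin's theorem, applied to $(\varphi,\psi,h)$, then gives $g(x,x)\ge0$ for a.e.\ $x\in Z_0$. Therefore $\P^0[g]\ge0$.
\end{Example}

\section{Proof of the main results}\label{sect:proofs}

We fix a cost $c$ and write $I:=I_c$.

\subsection{Finite perturbations}\label{subsect:finite}

The first two lemmas follow the variational arguments of \cite{BGMS} and Beiglb\"ock \& Juillet \cite{BJ}.

For $\omega=(x_i,y_i)_{i\le m}\in\Omega^m$, let $\alpha_\omega:=\sum_i\delta_{(x_i,y_i)}$. Its competitors are the measures $\sum_{i,j}q_{ij}\delta_{(x_i,y_j)}$, where $q$ is doubly stochastic and $\sum_{i:x_i=x_k}\big(\sum_jq_{ij}y_j-y_i\big)=0$ for all $k$. These conditions on $(\omega,q)$ are semialgebraic. For each $(i,j)$ there is thus a Borel selection of $q$ with $q_{ij}>0$ whenever this is possible. Averaging over $(i,j)$, we obtain a Borel map $\omega\mapsto\alpha'_\omega$, where $\alpha'_\omega$ is a competitor of $\alpha_\omega$ which charges every point charged by some competitor. If $\alpha$ is carried by the points of $\omega$ and $\alpha'$ is a competitor of $\alpha$, then $\alpha_\omega+t(\alpha'-\alpha)$ is a competitor of $\alpha_\omega$ for small $t>0$. Hence $\alpha'\ll\alpha'_\omega$.

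\begin{Lemma}\label{lem:perturb}
Let $\gamma$ be a probability measure on $\Omega^m$ whose $m$ marginals equal $\P\in\Mc_c$. Then there is $\P'\in\Mc_c$ with $\int\alpha'_\omega\,\gamma(d\omega)\ll\P'$.
\end{Lemma}

\begin{proof}
The weight $w(\omega):=\big(m+\sum_{i,j}c^-(x_i,y_j)\big)^{-1}$ is positive, because $c>-\infty$. As $\int w\alpha_\omega\,d\gamma\le\P$, the measure $\P':=\P+\int w(\alpha'_\omega-\alpha_\omega)\,d\gamma$ satisfies $\P'\ge\int w\alpha'_\omega\,d\gamma$. It is a competitor of $\P$, and $\P'[c^-]\le\P[c^-]+1$.
\end{proof}

As in \cite{DMT}, we choose a transport with maximal supports. By \eqref{eq:mix}, a single $\hP\in\Mc_c$ maximizes $\P\mapsto\mu[\{x:\P_x[B]>0\}]$ over $\Mc_c$ for all rational open balls $B$. Comparing with $(\hP+\P)/2$, we get $\supp\P_X\subset\supp\hP_X$ a.s.\ for all $\P\in\Mc_c$. In particular the Borel set $N_0:=\{Y\notin\cl I(X)\}$ is polar. Any element of $\Mc_c$ with respect to which $\hP$ is absolutely continuous has a.s.\ the same supports, and may replace $\hP$.

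\begin{Lemma}\label{lem:Gamma}
Let $N\supset N_0$ be a Borel polar set. There are Borel sets $D\subset\supp\mu$ and $\Gamma\subset D\times\R^d$, with $\mu[D]=1$, such that for all $x,x'\in D$:

\no{\rm (i)} $\hP_x[\Gamma_x]=1$ and $x\in I(x)=\ri\conv\Gamma_x$;

\no{\rm (ii)} no competitor of a finitely supported measure on $\Gamma$ charges $N$;

\no{\rm (iii)} if $I(x)$ meets $\conv\Gamma_{x'}$, then $\{x'\}\times\Gamma_x$ is disjoint from $N$, and in particular $I(x)\subset\cl I(x')$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:perturb}, (K) applies to $\hP$ and to $\{\omega\in\Omega^m:\alpha'_\omega[N]>0\}$. Intersecting over $m$, we get a Borel set $\Gamma$ with $\hP[\Gamma]=1$ which satisfies (ii). In particular $\Gamma_x\subset\cl I(x)$. Let $D$ be the set of $x\in\supp\mu$ such that $\hP_x$ has barycenter $x$ and $\hP_x[\Gamma_x]=1$, and intersect $\Gamma$ with $D\times\R^d$. Then (i) holds.

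For (iii), let $z\in I(x)\cap\conv\Gamma_{x'}$ and $y\in\Gamma_x$. As $z\in\ri\conv\Gamma_x$, it is the barycenter of a finitely supported law $p$ on $\Gamma_x$ which charges $y$. It is also the barycenter of a finitely supported law $p'$ on $\Gamma_{x'}$. Then $\delta_x\otimes p'+\delta_{x'}\otimes p$ is a competitor of $\delta_x\otimes p+\delta_{x'}\otimes p'$, and it charges $(x',y)$.
\end{proof}

\no{\bf Proof of Proposition \ref{prop:paving}}\quad If $x,x'\in D$ and $I(x)$ meets $I(x')$, then (iii) applies in both directions. So the two sets have the same closure, and are equal. \qed

\medskip
From now on, the components are the sets $I(x)$ with $x\in D$. We may always remove a $\mu$-null set from $D$.

\begin{Lemma}\label{lem:affine}
Let $K_1,\dots,K_m$ be distinct components, and let $Z_i\subset K_i$ be finite sets. There are affine functions $\ell_1,\dots,\ell_m$ such that $\max_j\ell_j=\ell_i$ on $\conv Z_i$ for all $i$. Moreover they may be chosen so that, for $i\ne j$, $p\in Z_i$ and $p'\in Z_j$, the function $\ell_i-\ell_j$ does not vanish at both $p$ and $p'$.
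\end{Lemma}

\begin{proof}
We cannot have both $p\in\cl K_j$ and $p'\in\cl K_i$, since $(p+p')/2$ would then lie in $K_i\cap K_j$. It is therefore enough to solve the linear system
\[
\ell_i(z)-\ell_j(z)\ge\1_{\{z\notin\cl K_j\}},\qquad z\in Z_i,\ j\ne i.
\]
Suppose that it has no solution. By Farkas' lemma there are nonnegative measures $q_{ij}$ on $Z_i$ such that $\sum_jq_{ij}$ and $\sum_jq_{ji}$ have the same mass and first moment for each $i$, and some $q_{ij}$ is not carried by $\cl K_j$. Write $K_i=I(x_i)$. In each $q_{ij}$, replace every Dirac mass by a finitely supported law on $\Gamma_{x_i}$ with the same barycenter. Both properties are preserved. Then $\sum_{i,j}\delta_{x_j}\otimes q_{ij}$ is a competitor of $\sum_{i,j}\delta_{x_i}\otimes q_{ij}$ which charges $N_0$. This contradicts Lemma \ref{lem:Gamma} (ii).
\end{proof}

\subsection{Closedness of the space of portfolios}

Let $\Vc:=\L^0(\mu)\times\L^0(\nu)\times\L^0(\mu;\R^d)$, with the topology of convergence in measure. This vector space is separable and completely metrizable. For $v=(\varphi,\psi,h)\in\Vc$ we write $Gv:=\varphi\oplus\psi+h^\otimes$. The linear map $G:\Vc\to\L^0(\P)$ is continuous for every $\P$ with marginals $\mu,\nu$. We shall use the Lindel\"of property: the intersection of any family of closed subsets of $\Vc$ is the intersection of a countable subfamily.

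Let $\eta$ be the law of $I(X)$. Let $\Cc$ be the countable set of its atoms, that is, of the components with positive $\mu$-measure. By \eqref{eq:mix}, we may choose $\hP$ with two more properties.

\begin{itemize}
\item[(M1)] A portfolio which vanishes $\hP$-a.s.\ vanishes q.s.
\item[(M2)] There is a Borel set $S$ such that $\nu|_S$ is equivalent to $\hP[I(X)\in\Cc,\,Y\in\cdot\,]$, and $N_1:=\{I(X)\in\Cc,\,Y\notin S\}$ is polar.
\end{itemize}

\no For (M1), apply the Lindel\"of property to the kernels of $G:\Vc\to\L^0(\P)$, $\P\in\Mc_c$. For (M2), maximize the $\nu$-measure of the set on which $\P[I(X)\in\Cc,\,Y\in\cdot\,]$ has a positive density with respect to $\nu$. We take $D$ and $\Gamma$ from Lemma \ref{lem:Gamma} with $N=N_0\cup N_1$. Let $\nu_K$ be the law of $Y$ given $I(X)=K$ under $\hP$, and set
\[
\Q:=\tfrac12\hP+\tfrac12\mu(dx)\,\nu_{I(x)}(dy).
\]
The pair $(I(X),Y)$ has the same law under $\Q$ and under $\hP$.

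\begin{Lemma}\label{lem:product}
There is $\P^*\in\Mc_c$ with $\Q\ll\P^*$. In particular $\mu\otimes\nu\ll\P^*$ if $I(X)$ is a.s.\ constant.
\end{Lemma}

\begin{proof}
Draw $K$ with law $\eta$, and then $x,x'$ independently from $\mu$ conditioned on $I=K$. Then draw independent i.i.d.\ sequences $(y_k)$ and $(y'_k)$ with laws $\hP_x$ and $\hP_{x'}$. Let $\omega_r\in\Omega^{2r}$ consist of the pairs $(x,y_k)$ and $(x',y'_k)$, $k\le r$. Each of these pairs has law $\hP$.

Almost surely, the convex hulls of both sequences have relative interior $K$. The exchange used for Lemma \ref{lem:Gamma} (iii) then shows that $\alpha'_{\omega_r}$ charges $(x,y'_1)$ for large $r$. As $(x,y_1')$ has law $\mu(dx)\nu_{I(x)}(dy)$, we conclude by Lemma \ref{lem:perturb} and \eqref{eq:mix}.
\end{proof}

For a measure equivalent to a product, closedness of semi-static portfolios is due to Nutz, Wiesel \& Zhao \cite{NWZ}. Here we also have to glue the components together.

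\begin{Proposition}\label{prop:closed}
Let Assumption \ref{ass} hold. If a sequence of portfolios converges $\Q$-a.s.\ to a finite limit, then a subsequence converges q.s.\ to a portfolio.
\end{Proposition}

\begin{proof}
Let $g_n=\varphi_n\oplus\psi_n+h_n^\otimes$ converge $\Q$-a.s.\ to a finite function $g$. In Steps 1--3 we show that $g$ is $\Q$-a.s.\ equal to a portfolio.

\step1 For $\mu$-a.e.\ $x$, the sequence $g_n(x,\cdot)$ converges $\nu_{I(x)}$-a.e. For $\eta$-a.e.\ $K$, select measurably such a point $x_K\in K\cap D$. Let $L_K$ be the set on which $g_n(x_K,\cdot)$ converges in $\R$, and let $u_K$ be the limit, extended by $0$.

For $\mu$-a.e.\ $x$, with $K=I(x)$, the affine functions $g_n(x,\cdot)-g_n(x_K,\cdot)$ converge $\nu_K$-a.e. Hence they converge on $\aff\supp\nu_K$. So $g(x,\cdot)-u_K$ is $\Q_x$-a.s.\ equal to an affine function. By measurable selection of the coefficients, it suffices to find a Borel $\psi:\R^d\to\R$ such that
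\begin{equation}\label{eq:glue}
\psi-u_K\text{ is $\nu_K$-a.e.\ equal to an affine function, for $\eta$-a.e.\ }K.
\end{equation}

\step2 Let $\Lambda$ be a linear functional on $\R^{\mathbb N}$ which extends the limit of convergent sequences, and set $\psi^*(y):=\Lambda\big((\psi_n(y))_n\big)$. Since each $\psi_n-g_n(x_K,\cdot)$ is affine,
\begin{equation}\label{eq:star}
\psi^*-u_K\text{ coincides on $L_K$ with an affine function.}
\end{equation}
The function $\psi^*$ need not be measurable. Let $T$ be the union of the atoms of $\nu$ and of the sets $S\cap L_K$, $K\in\Cc$. Then $\nu[S\setminus T]=0$, and $\psi_0:=\psi^*\1_T$ is Borel by \eqref{eq:star}.

Call $K$ \emph{free} if $\dim K\ge1$ and $\nu_K[T]<1$. No element of $\Cc$ is free. We claim that for $\eta$-a.e.\ free $K$:
\begin{itemize}
\item[(a)] $\nu_K[K\cap T]=0$;
\item[(b)] $\psi_0-u_K$ is equal to an affine function $A_K$, $\nu_K$-a.e.\ on $\partial K$;
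\item[(c)] $\nu_K$-a.e.\ point of $\partial K\setminus T$ belongs to no free component.
\end{itemize}
Almost every $K\notin\Cc$ contains no atom of $\nu$. Also, by (M2), for almost every $K$, $\nu_K$-a.e.\ point of $S$ lies in $T$ and in some $\Gamma_{x'}$ with $I(x')\in\Cc$. If $\nu_K[K\cap T]>0$, then $K$ meets such a set $\Gamma_{x'}$. Lemma \ref{lem:Gamma} (iii) and the definition of $N_1$ give $\Gamma_x\subset S$ for all $x\in K\cap D$. Then $\nu_K[T]=1$, and $K$ is not free. This proves (a).

If $\dim K\ge2$, Assumption \ref{ass} shows that $\nu_K|_{\partial K}$ is carried by the atoms of $\nu$, hence by $T$. This gives (c), and (b) follows from \eqref{eq:star}. If $\dim K=1$, then $\partial K$ has at most two points and (b) is trivial. An endpoint $y$ charged by $\nu_K$ lies in $\Gamma_{x'}$ for some $x'\in K\cap D$. If $y\in I(x)$, then $I(x)\subset\cl K$ by Lemma \ref{lem:Gamma} (iii), so $I(x)=\{y\}$ is not free. This proves (c).

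\step3 Choose $A_K$ in a Borel way, on a Borel set of free components which contains almost all of them. For these $K$ define $\psi:=u_K+A_K$ on $K\setminus T$, and let $\psi:=\psi_0$ elsewhere. The components are disjoint, so $\psi$ is well defined, and it is Borel by the Lusin--Souslin theorem. Property \eqref{eq:glue} is trivial for singletons. It follows from \eqref{eq:star} if $\nu_K[T]=1$, and from (a)--(c) if $K$ is free.

\step4 We have shown that $G:\Vc\to\L^0(\Q)$ has closed range. By the open mapping theorem for $F$-spaces, there are $v_n\to v$ in $\Vc$ with $Gv_n=g_n$, $\Q$-a.s. By (M1) this equality holds q.s. Along a subsequence, the three coordinates of $v_n$ converge almost everywhere. Then $Gv_n\to Gv$ outside a polar set.
\end{proof}

\subsection{Duality result}\label{subsect:duality}

\no{\bf Proof of Theorem \ref{thm:duality}}\quad By Proposition \ref{prop:ass}, Assumption \ref{ass} holds in all cases. By weak duality we may suppose that $a:=\Sbf_{\mu,\nu}(c)<\infty$. Then $c\in\L^1(\P)$ for all $\P\in\Mc_c$.

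\step1 For each $\P\in\Mc_c$ there are classical portfolios $g_n$ with
\begin{equation}\label{eq:approx}
\pr(g_n)\le a+1/n\qquad\text{and}\qquad\P[(c-g_n)^+]\le1/n.
\end{equation}
Indeed, consider the convex cone of all $g-u$, where $g$ is classical with $\pr(g)=0$ and $u\in\L^1_+(\P)$. Suppose that $c-a$ is not in its $\L^1(\P)$-closure. The Hahn--Banach theorem gives a bounded density $Z$ with $\P[Zg]=0$ for all such $g$, and $\P[Z(c-a)]>0$. Then $Z\P\in\Mc_c$ has a value greater than $a$, which is impossible.

Under the hypothesis of (iii) we may also require that $g_n\ge b$. To see this, choose a compact set $F_n$ on which $c$ is finite and continuous, with $\P[(c-b)\1_{F_n^c}]\le1/n$. The function equal to $c$ on $F_n$ and to $b$ elsewhere is upper semicontinuous, bounded from above, and at most $c$. We obtain $g_n$ by applying (D) to it.

\step2 For $\P\in\Mc_c$ let
\[
\Vc_\P:=\big\{v\in\Vc:\ Gv\ge c,\ \P\text{-a.s., and }\P[Gv]\le a\big\}.
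\]
This set is closed by Fatou's lemma. We claim that $\bigcap_k\Vc_{\P^k}\ne\emptyset$ for every sequence $(\P^k)\subset\Mc_c$.

Let $\P\in\Mc_c$ be a convex combination of $\P^*$ and the $\P^k$ with positive weights, and take $g_n$ from Step 1. By \eqref{eq:approx} this sequence is bounded in $\L^1(\P)$. By the Koml\'os lemma we may replace $g_n$ by an element of $\conv(g_n,g_{n+1},\dots)$ so that the sequence converges $\P$-a.s.\ to a finite limit. This preserves \eqref{eq:approx}. By Proposition \ref{prop:closed}, the limit is $\P$-a.s.\ a portfolio $Gv$, and $Gv\ge c$, $\P$-a.s. As $\P^k$ is bounded by a multiple of $\P$, Fatou's lemma gives
\[
\P^k[Gv]\le\liminf_n\P^k\big[g_n+(c-g_n)^+\big]\le a.
\]
This proves the claim.

\step3 By the Lindel\"of property, there is $v\in\bigcap_{\P\in\Mc_c}\Vc_\P$. The portfolio $g:=Gv$ proves (i) and (ii).

For (iii), let $\Vc^b$ be the set of $v$ such that $Gv$ is the limit in $\Q$-probability of classical portfolios $g_n\ge b$ with $\limsup_n\pr(g_n)\le a$. It is closed, by a diagonal argument. It contains the elements constructed in Step 2 when we take $g_n\ge b$ there. We may thus take $v\in\Vc^b\cap\bigcap_\P\Vc_\P$. By Proposition \ref{prop:closed} and (M1), a subsequence of the corresponding $g_n$ converges to $Gv$ q.s. Finally, $\liminf_n\pr(g_n)\ge\P[Gv]\ge\P[c]$ for all $\P\in\Mc_c$ by Fatou's lemma. Hence $\pr(g_n)\to a$. \qed

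\subsection{Pointwise duality}\label{subsect:pointwise}

Call $u:\Omega\to\R$ \emph{regular} if, for every $\eps>0$, its restriction to some product $A'\times B'$ of compact sets with $\mu[A'],\nu[B']\ge1-\eps$ is continuous. By Lusin's theorem, $(g\wedge0)\1_{A\times B}$ is regular for every portfolio $g$ and all Borel sets $A,B$. By Tietze's theorem, $\P\mapsto\P[u]$ is weakly continuous on $\Mc(\mu,\nu)$ if $u$ is bounded, Borel and regular.

\medskip
\no{\bf Proof of Theorem \ref{thm:pointwise}}\quad Subtracting a classical portfolio, we may suppose that $c\le0$. We write $c_k:=c\vee(-k)$, and $K$ for the only component.

\step1 Assumption \ref{ass} holds, so Theorem \ref{thm:duality} gives an optimizer. For any optimizer $g$, apply Lemma \ref{lem:Gamma} with $N:=N_0\cup\{g<c\}$. By its part (iii), $g\ge c$ on $D\times\bigcup_x\Gamma_x$. This set contains a product $A\times B$ of Borel sets of full measure, which proves the last assertion of the theorem. The function $u:=(g\wedge0)\1_{A\times B}$ satisfies
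\begin{equation}\label{eq:u}
c\le u\le0\text{ on }\Omega,\qquad\text{and}\qquad\P[u]\le\Sbf_{\mu,\nu}(c)\text{ for all }\P\in\Mc_c.
\end{equation}

Suppose for a moment that $c\ge-k$. Take $A'\times B'$ as in the definition of regularity, and a continuous $u':\Omega\to[-k,0]$ equal to $u$ on $A'\times B'$. Then $|u-u'|\le k\big(\1_{A'^c}\oplus\1_{B'^c}\big)$, so (D) and \eqref{eq:u} give
\[
\Ibf_{\mu,\nu}(c)\le\Ibf_{\mu,\nu}(u')+2k\eps=\Sbf_{\mu,\nu}(u')+2k\eps\le\Sbf_{\mu,\nu}(c)+4k\eps.
\]
This proves the theorem for bounded costs. In general, $(\mu,\nu)$ is irreducible, so $\Ibf_{\mu,\nu}(c)\le\Ibf_{\mu,\nu}(c_k)=\Sbf_{\mu,\nu}(c_k)$. It remains to show that
\begin{equation}\label{eq:trunc}
\ell:=\inf_k\Sbf_{\mu,\nu}(c_k)\le\Sbf_{\mu,\nu}(c).
\end{equation}
This is trivial if $K$ is a point. Otherwise we work in $\aff K$, so that we may suppose $K$ open in $\R^d$.

\step2 We show that a small amount of mass can be rerouted at a small cost. By Lemma \ref{lem:product} there is a Borel function $w>0$ with $w\,(\mu\otimes\nu)\le\P^*$ and $w\,c^-\le1$. For $\theta>0$ define
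\begin{align*}
B_\theta&:=\big\{y:\ |y|\le1/\theta,\ \mu[w(\cdot,y)<\theta]\le1/(4d+2)\big\},\\
T_\theta(x)&:=\big\{(y_i)_{i\le2d}\in B_\theta^{2d}:\ \min_iw(x,y_i)\ge\theta,\ \conv(y_1,\dots,y_{2d})\supset\{z:|z-x|\le\theta\}\big\},\\
A_\theta&:=\big\{x:\ \nu^{\otimes2d}[T_\theta(x)]\ge\theta\big\}.
\end{align*}
By Steinitz's theorem, each $x\in K$ is interior to the convex hull of $2d$ points of $\supp\nu$. Hence $A_\theta$ and $B_\theta$ increase to sets of full measure as $\theta\downarrow0$.

Fix $\theta$. Let $\rho\neq0$ be a finite measure on $A_\theta\times B_\theta$ such that the barycenter $\bar y(x)$ of $\rho_x$ satisfies $|\bar y(x)-x|\le\theta$. We claim that, with constants $C,C'$ independent of $\rho$,
\begin{equation}\label{eq:repair}
\rho+C\|\rho\|\,\P^*\text{ has a competitor $\sigma$ with }\sigma[c^-]\le C'\|\rho\|.
\end{equation}
Draw $(x,y)$ with law $\rho/\|\rho\|$. Next draw $(y_i)_i$ from $\nu^{\otimes2d}$ conditioned on $T_\theta(x)$. Finally draw $x'$ from $\mu$ conditioned on the set where $w(\cdot,y)$ and all the $w(\cdot,y_i)$ are at least $\theta$. This set has measure at least $1/2$, by the definition of $B_\theta$.

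Choose, as Borel functions of $(x,(y_i)_i)$, a probability vector $\lambda^0$ with $\sum_i\lambda^0_iy_i=\bar y(x)$, and linear forms $L_i$ with $\sum_iL_i=0$ and $\sum_iL_i(v)y_i=v$ for all $v$. The hull of the $y_i$ contains a ball of radius $\theta$, so the $L_i$ may be taken uniformly bounded. The numbers $\lambda_i:=\lambda_i^0+L_i(y-\bar y(x))$ are then bounded, with $\sum_i\lambda_i=1$ and $\sum_i\lambda_iy_i=y$. Therefore the signed measure
\[
\tau:=\|\rho\|\,\E\Big[\sum_i\lambda_i\delta_{(x,y_i)}+\delta_{(x',y)}-\sum_i\lambda_i\delta_{(x',y_i)}\Big]
\]
has the same marginals as $\rho$, and gives the same integral to each $h^\otimes$.

The first two terms of $\tau$ are nonnegative measures, because $\E[\lambda_i\,|\,x,(y_j)_j]=\lambda_i^0$. The law of $(x',y_i)$ is carried by $\{w\ge\theta\}$ and has density at most $2/\theta$ with respect to $\mu\otimes\nu$. It is thus at most $2\theta^{-2}\P^*$. So $\sigma:=\tau+C\|\rho\|\P^*$ is nonnegative for a suitable $C$. Moreover $\tau$ is carried by $\{w\ge\theta\}$, where $c^-\le1/\theta$. This proves \eqref{eq:repair}.

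\step3 For a martingale measure $\pi$, let $s(\pi,c)$ be the supremum of $\pi'[c]$ over the competitors $\pi'$ of $\pi$. We claim that if $\pi$ is carried by $A_\theta\times B_\theta$, then
\begin{equation}\label{eq:local}
\inf_ks(\pi,c_k)\le s(\pi+\eps\P^*,c)+\eps\P^*[c^-]\qquad\text{for all }\eps>0.
\end{equation}
We may suppose that the left side is finite. Take competitors $\pi^k$ of $\pi$ with $\pi^k[c_k]\ge s(\pi,c_k)-1/k$. As $c\le0$, we have $\pi^k[c<-k]\to0$. Set
\[
t(x):=1\wedge\big(2\theta^{-2}\pi^k_x[c(x,\cdot)<-k]\big),\qquad\rho^k:=\big(\1_{\{c<-k\}}+t(X)\1_{\{c\ge-k\}}\big)\pi^k.
\]
Then $\|\rho^k\|\to0$. Given $X=x$, the density of $\rho^k$ has $\pi^k_x$-integral at least $t(x)$. The integral of its product with $y-x$ is
\[
(1-t(x))\int_{\{c(x,\cdot)<-k\}}(y-x)\,\pi^k_x(dy),
\]
which has norm at most $\theta t(x)$, since $|y-x|\le2/\theta$. So \eqref{eq:repair} applies to $\rho^k$ and gives a measure $\sigma^k$ (with $\sigma^k:=0$ if $\rho^k=0$). For large $k$,
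\[
\pi^k-\rho^k+\sigma^k+(\eps-C\|\rho^k\|)\P^*
\]
is a competitor of $\pi+\eps\P^*$. Its value is at least $\pi^k[c_k]-C'\|\rho^k\|-\eps\P^*[c^-]$. This proves \eqref{eq:local}.

\step4 Let $\bar\P\in\Mc(\mu,\nu)$ with $\mu\otimes\nu\ll\bar\P$. We show that $\bar\P=\sum_{j\ge1}\pi_j$, where each $\pi_j$ is a nonzero martingale measure, equivalent to the restriction of $\bar\P$ to a set $A\times B_\theta$ with $A\subset A_\theta$.

Let $\pi\le\bar\P$ be a martingale measure equivalent to $\bar\P$, and let $\xi(v):=v/(1+|v|)$. For $\mu$-a.e.\ $x$, as $\theta\downarrow0$,
\[
M_\theta(x):=\int_{B_\theta}(y-x)\,\xi(y-x)^\top\pi_x(dy)\qquad\text{and}\qquad e_\theta(x):=\int_{B_\theta}(y-x)\,\pi_x(dy)
\]
converge to a positive definite matrix and to $0$, respectively. Let $A$ be the set of $x\in A_\theta$ at which $r(x):=M_\theta(x)^{-1}e_\theta(x)$ exists and has norm at most $1/2$. For small $\theta$ we have $\pi[A\times B_\theta]\ge\|\pi\|/2$. Then
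\[
\pi':=\tfrac12\big(1-r(X)\cdot\xi(Y-X)\big)\1_{A\times B_\theta}\,\pi
\]
is a martingale measure, and its density lies in $[\frac14,\frac34]$ on $A\times B_\theta$. So $\pi-\pi'$ is again equivalent to $\bar\P$, and has mass at most $\frac78\|\pi\|$. Iterating from $\pi=\bar\P$ gives the decomposition.

Almost all conditional laws of $\pi_j$ have the support of $\nu|_{B_\theta}$. Hence the normalized marginals of $\pi_j$ form an irreducible pair.

\step5 Take $\P^k\in\Mc(\mu,\nu)$ with $\P^k[c_k]\ge\ell-1/k$, and let $\P^\infty$ be a weak limit point. Decompose $\bar\P:=(1-\eps)\P^\infty+\eps\P^*$ as in Step 4. Apply \eqref{eq:u} to the bounded cost $c_k$ and to the normalized marginals of $\pi_j$. This gives bounded functions $u_{jk}$, of the form $(g\wedge0)\1_{A\times B}$ and therefore regular, with
\[
c\le u_{jk}\le0\qquad\text{and}\qquad\pi_j[u_{jk}]\le s(\pi_j,c_k).
\]
The minimum of finitely many $u_{jk}$ is regular, and it dominates $c_n$ for all large $n$. Its $\P^\infty$-integral is thus at least $\ell$. By monotone convergence, $u:=\inf_{j,k}u_{jk}$ satisfies $\P^\infty[u]\ge\ell$. Using \eqref{eq:local}, we get
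\begin{align*}
(1-\eps)\ell+\eps\P^*[c]\le\bar\P[u]\le\sum_j\inf_ks(\pi_j,c_k)
&\le\sum_js(\pi_j+2^{-j}\eps\P^*,c)+\eps\P^*[c^-]\\
&\le(1+\eps)\Sbf_{\mu,\nu}(c)+\eps\P^*[c^-].
\end{align*}
The last inequality holds because competitors of the measures $\pi_j+2^{-j}\eps\P^*$ add up to an element of $(1+\eps)\Mc(\mu,\nu)$. Letting $\eps\to0$ proves \eqref{eq:trunc}. \qed

\section{Verification of the assumptions}\label{sect:verif}

This section uses only the results of Subsection \ref{subsect:finite}.

\subsection{The boundaries of the components}

The boundaries of disjoint convex sets may cover a set of positive measure, even for segments in $\R^3$, see Larman \cite{Larman}. For the faces of a convex function they do not, see Caravenna \& Daneri \cite{CD}. We have no such function, since Lemma \ref{lem:affine} only handles finitely many components at a time. The next result shows that this is enough. The dimension is reduced by means of thin convex sets, in the spirit of the localization method of Lov\'asz \& Simonovits \cite{LS}.

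\begin{Lemma}\label{lem:null}
The analytic set $\bigcup_{x\in D}\partial I(x)$ is Lebesgue negligible.
\end{Lemma}

\begin{proof}
Suppose not. Measurable selection and Lusin's theorem give a compact set $E$ with $|E|>0$ and a continuous map $z:E\to D$ with $y\in\partial I(z(y))$. Then $z(y)\ne y$ and $(y,z(y)]\subset I(z(y))$.

\step1 For an affine subspace $L$, let $E_L:=\{y\in E\cap L:z(y)\in L\}$. Choose $L$ of minimal dimension $n$ such that $\Hc^n(E_L)>0$; then $n\ge1$. From now on we work in $L$, identified with $\R^n$, and we replace $E$ by the support of $\Hc^n|_{E_L}$. Thus every open ball which meets $E$ does so in positive measure, and
\begin{equation}\label{eq:minimal}
\Hc^{\dim L'}(E_{L'})=0\quad\text{for every proper affine subspace }L'.
\end{equation}
We fix a closed cube $C$ containing $E$ and $z(E)$.

\step2 We show that neither of the two following situations can occur.

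\begin{itemize}
\item[(T1)] For some $\alpha>0$ and all $\eps>0$, there is a finite family of convex sets $V\subset C$, with disjoint interiors and volumes at most $\eps$, such that $\sum_V|E^V|\ge\alpha$. Here $E^V:=\{y\in E\cap V:\dist(z(y),V)\le\eps\}$.
\item[(T2)] There are a compact $E'\subset E$ with $|E'|>0$, and a continuous map $F$ from $E'$ to the compact convex subsets of $C$ with empty interior. For each $m$ there are a finite set $Y_m\subset E'$ and convex sets $V_m(y')\supset F(y')$, $y'\in Y_m$, with disjoint interiors. For a.e.\ $y\in E'$ and all large $m$, we have $y\in V_m(y_m)$ with $y_m\in Y_m$, and every limit point $y_*$ of $(y_m)$ satisfies $y,z(y)\in F(y_*)$.
\end{itemize}

Assume (T1). For each $\eps$, some $V$ satisfies $|E^V|\ge\alpha|V|/|C|>0$. Along a sequence $\eps\to0$, these sets converge in the Hausdorff distance to a compact convex set $V_0$ of dimension $k<n$. Let $p$ be the orthogonal projection on $L':=\aff V_0$, and let $M$ be the supremum of the $\Hc^{n-k}$-measures of the fibers of $V$ under $p$. The set $V$ contains the midpoints between any of its fibers and any of its points. Hence $|V|\ge2^{-n}M\,\Hc^k(pV)$, and
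\[
\Hc^k(pE^V)\ge\frac{|E^V|}M\ge\frac{\alpha}{2^n|C|}\,\Hc^k(pV)\longrightarrow\frac{\alpha}{2^n|C|}\,\Hc^k(V_0)>0.
\]
All limit points of the sets $pE^V$ lie in the compact set $E_{L'}$. So $\Hc^k(E_{L'})>0$, contradicting \eqref{eq:minimal}.

Assume (T2). For a.e.\ $y\in E'$, the distances from $y$ and from $z(y)$ to $F(y_m)$ tend to $0$. Given $\eps$, choose $\delta>0$ such that the $\delta$-neighborhood of any hyperplane meets $C$ in volume at most $\eps$. Intersect $V_m(y')$ with $C$ and with the $\delta$-neighborhood of $F(y')$. For large $m$ these sets satisfy (T1) with $\alpha=|E'|/2$, which is impossible.

\step3 Let $(y^i)$ be dense in $E$, and enumerate the rational open balls $W$ which meet $E$. We claim that for each $j$ there is a convex function $f_j:\R^n\to\R$ which is affine on the segments $\big[y^i+\frac1j(z(y^i)-y^i),\,z(y^i)\big]$, $i\le j$, and is not affine on any of the first $j$ balls.

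For a given component $K$, the points $y\in E$ with $z(y)\in K$ lie in the negligible set $\partial(K\cap L)$. Each ball $W$ therefore contains two points of $E$ whose segments lie in different components. So it contains two points $q,q'$ of different components. Apply Lemma \ref{lem:affine} to all these points and to the endpoints of the segments, and let $f_j$ be the maximum of the affine functions obtained. If $f_j$ were affine on $W$, the two affine functions attached to $q$ and $q'$ would coincide on $W$, which the lemma excludes. This proves the claim.

For each $W$ and large $j$, subtract from $f_j$ a supporting affine function at the center of $W$. Let $\lambda_{j,W}>0$ be the supremum of the difference over $W$, and let $f_{j,W}\ge0$ be the difference divided by $\lambda_{j,W}$. Pass to a subsequence along which all the $f_{j,W}$ converge in $[0,\infty]$ at rational points, and all the ratios $\lambda_{j,W}/\lambda_{j,W'}$ converge in $[0,\infty]$. Let
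\[
U_W:=\interior\big\{\textstyle\sup_jf_{j,W}<\infty\big\}\supset W.
\]
This set is convex, and $f_{j,W}$ converges locally uniformly on it to a convex function $f_W$. We record three facts.

\begin{itemize}
\item[(a)] If $y\in E$ and $[y,z(y)]$ meets $U_W$, then $[y,z(y)]\subset\cl U_W$, and $f_W$ is affine on $[y,z(y)]\cap U_W$.
\item[(b)] Any two sets $U_W$, $U_{W'}$ are disjoint or nested.
\item[(c)] If $\cl W'\subset U_W$, then $\lambda_{j,W'}=O(\lambda_{j,W})$. If in addition $f_W$ is affine on $W'$, then $\lambda_{j,W'}=o(\lambda_{j,W})$.
\end{itemize}

\no For $y=y^i$, (a) holds because affine functions which are uniformly bounded on a subsegment are uniformly bounded on the segment. It extends to $E$ by density. For (b), suppose that the two sets meet and, by symmetry, that $\lambda_{j,W'}/\lambda_{j,W}$ is bounded. The affine functions $f_{j,W}-(\lambda_{j,W'}/\lambda_{j,W})f_{j,W'}$ are bounded on a ball, hence at every point. So $U_{W'}\subset U_W$. Fact (c) follows from the uniform convergence of $f_{j,W}$ on $\cl W'$.

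\step4 We show that for each $W$, the function $f_W$ is affine near a.e.\ point of $E\cap U_W$.

Suppose that the other points form a set of positive measure. Remove from it the points where $f_W$ is not differentiable. Remove also the boundaries of the countably many convex sets with nonempty interior on which $f_W$ equals a supporting affine function. For each remaining $y$, let $\ell_y$ be the tangent affine function at $y$, and set
\[
F(y):=\cl\{q\in U_W\cap C:\ f_W(q)=\ell_y(q)\}.
\]
This convex set has empty interior, and it contains $y$ and $z(y)$ by (a). By Lusin's theorem, $F$ and $y\mapsto\ell_y$ are continuous on a compact set $E'$ of such points with $|E'|>0$.

Form $Y_m$ from a finite $1/m$-net of $E'$, keeping one point for each distinct tangent function. Let $V_m(y')$ be the set where $\ell_{y'}$ is the largest of these functions; it contains $F(y')$. If $y\in E'\cap V_m(y_m)$, then $\ell_{y_m}(y)\to f_W(y)$. A limit point $y_*$ thus satisfies $\ell_{y_*}(y)=f_W(y)$. So $\ell_{y_*}=\ell_y$ and $F(y_*)=F(y)$. This is (T2), a contradiction.

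\step5 For $y\in E$, let $O(y)$ be the intersection of all the sets $U_W$ which contain $y$. By (b) these sets are nested, and by (a) we have $[y,z(y))\subset O(y)$.

We have $y\notin\interior O(y)$ for a.e.\ $y\in E$. Indeed, let $y\in\interior O(y)$ lie outside the null sets of Step 4. Choose $W\ni y$ with $\cl W\subset O(y)$. By Step 4 and (c), there is $W'\ni y$ with $\lambda_{j,W'}=o(\lambda_{j,W})$. But $\cl W\subset O(y)\subset U_{W'}$, so $\lambda_{j,W}=O(\lambda_{j,W'})$, a contradiction.

Next, $O(y)$ has nonempty interior for a.e.\ $y\in E$. Suppose that the exceptional set has measure $2\alpha>0$. For each $\eps$ it is covered by the sets $U_W$ with $|U_W\cap C|\le\eps$. Finitely many of them cover a part of it of measure at least $\alpha$, and the maximal ones among these are disjoint by (b). By (a), their intersections with $C$ satisfy (T1), a contradiction.

\step6 There is therefore a set of positive measure of points $y\in E$ such that $H(y):=\cl O(y)$ contains a fixed ball and $y\in\partial H(y)$. By (b), these sets $H(y)$ are totally ordered by inclusion. Select measurably an outer unit normal $e(y)$ of $H(y)$ at $y$, and set
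\[
F(y):=\{q\in H(y)\cap C:\ (q-y)\cdot e(y)=0\}.
\]
By Lusin's theorem, $H$, $e$ and $F$ are continuous on a compact set $E'$ of such points with $|E'|>0$. Let $y$ be a density point of $E'$. For every vector $v$ there are then points $y_t=y+tv+o(t)$ in $E'$, as $t\downarrow0$. We use this three times.

First, $e(y)$ is the only outer unit normal of $H(y)$ at $y$. If $e'$ were another one, take $v:=e'-e(y)$, so that $v\cdot e'>0>v\cdot e(y)$. For small $t$ we have $y_t\notin H(y)$, hence $H(y)\subset H(y_t)$ and $(y-y_t)\cdot e(y_t)\le0$. Dividing by $t$ and letting $t\to0$ gives $v\cdot e(y)\ge0$, a contradiction.

Second, $z(y)\in F(y)$. Otherwise $(z(y)-y)\cdot e(y)<0$, and the uniqueness of the normal implies that $[y,z(y)]$ meets $\interior H(y)$. Take $v:=y-z(y)$. For small $t$ we have $y_t\notin H(y)$, while $[y_t,z(y_t)]$ meets $\interior H(y)\subset O(y)$. By (a), $y_t\in\cl U_W$ whenever $y\in U_W$. As these convex sets contain a common ball, the intersection of their closures is $H(y)$. This is a contradiction.

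Third, we construct the sets of (T2). Let $Y_m$ be increasing finite sets whose union is dense in $E'$, and list $Y_m$ so that $H$ is nonincreasing. For $y'\in Y_m$ let
\[
V_m(y'):=\big\{q:\ (q-y')\cdot e(y')\ge0,\ \text{and }(q-y'')\cdot e(y'')\le0\text{ for all $y''$ listed before }y'\big\}.
\]
These convex sets have disjoint interiors, and $V_m(y')\supset F(y')$. Taking $v:=-e(y)$, we see that $y$ is a limit of points $y'\in\bigcup_mY_m$ with $(y-y')\cdot e(y')>0$. For large $m$, let $y_m$ be the first point of the list with $(y-y_m)\cdot e(y_m)\ge0$. Then $y\in V_m(y_m)$, and $H(y_m)\supset H(y')$ for each of the above $y'$ once $y'\in Y_m$.

By continuity, every limit point $y_*$ of $(y_m)$ satisfies $H(y_*)\supset H(y)$ and $(y-y_*)\cdot e(y_*)\ge0$. So the supporting hyperplane of $H(y_*)$ with normal $e(y_*)$ also supports $H(y)$ at $y$. Hence $e(y_*)=e(y)$, and $y,z(y)\in F(y)\subset F(y_*)$. This is (T2), and the last contradiction proves the lemma.
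\end{proof}

\subsection{Marginals for which the assumptions hold}

\no{\bf Proof of Proposition \ref{prop:ass}}\quad There are only countably many components of dimension $d$, so $\mu[I(X)]>0$ a.s.\ on $\{\dim I(X)=d\}$. This settles the case $d\le2$. If $\mu$ is discrete, then $\mu[I(X)]>0$ a.s. Finally, $Y\in\cl I(X)$ q.s. If $\nu$ has no singular continuous part, Lemma \ref{lem:null} shows that $Y$ is q.s.\ an atom of $\nu$ on $\{Y\in\partial I(X)\}$. \qed

\medskip
\no{\bf Proof of Proposition \ref{prop:single}}\quad Let $K:=\ri\conv\supp\nu$. We work in $\aff K$, and we may suppose that all components are contained in $K$. Assume that there are two distinct components. We shall find a Lipschitz convex function $f$ which is affine on every component, but not on $K$. Then $\nu[f]=\hP[f(Y)]=\mu[f]$. Equality in Jensen's inequality shows that $f$ is affine on $\conv\supp\P_X$, a.s., for every $\P\in\Mc(\mu,\nu)$. This contradicts irreducibility.

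If $d=1$, the closure of some component has an endpoint $a\in K$. This point is interior to no component, and we take $f:=|\cdot-a|$.

In the second case, let $(z_i,z_i')_{i\ge1}$ be dense in the set of pairs of points which lie in a common component. Fix $x,x'\in D$ in distinct components. Apply Lemma \ref{lem:affine} to $x$, $x'$, the points $z_i,z_i'$ for $i\le j$, and one point of $D$ in each component involved. Each of the affine functions obtained supports their maximum $f_j$ at a point of $\supp\mu$. They are not all equal, so neither are their gradients.

Subtract from all of them the one attached to $x$, and rescale so that the largest gradient has norm $1$. Then $f_j$ is nonnegative and $1$-Lipschitz, with $f_j(x)=0$. A subsequence converges locally uniformly to a convex function $f$. By density, $f$ is affine on every component. It has the subgradient $0$ at $x$ and, by compactness, a subgradient of norm $1$ at some point of $\supp\mu$. Both points lie in $K$, which is open in $\aff K$. So $f$ is not affine on $K$. \qed

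\begin{thebibliography}{99}

\bibitem{AP} L. Ambrosio and A. Pratelli. Existence and stability results in the $L^1$ theory of optimal transportation. In \emph{Optimal Transportation and Applications}, Lecture Notes in Math. 1813, Springer, 2003.

\bibitem{BBST} J. Backhoff-Veraguas, M. Beiglb\"ock, W. Schachermayer and B. Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$. arXiv:2306.11019.

\bibitem{BGMS} M. Beiglb\"ock, M. Goldstern, G. Maresch and W. Schachermayer. Optimal and better transport plans. \emph{J. Funct. Anal.} 256, 2009.

\bibitem{BHP} M. Beiglb\"ock, M. Hasenbichler and G. Pammer. Bass martingales need not stretch. arXiv:2611.06758.

\bibitem{BHLP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.} 17, 2013.

\bibitem{BJ} M. Beiglb\"ock and N. Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 2016.

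\bibitem{BNT} M. Beiglb\"ock, M. Nutz and N. Touzi. Complete duality for martingale optimal transport on the line. \emph{Ann. Probab.} 45, 2017.

\bibitem{BS} M. Beiglb\"ock and W. Schachermayer. Duality for Borel measurable cost functions. \emph{Trans. Amer. Math. Soc.} 363, 2011.

\bibitem{CD} L. Caravenna and S. Daneri. The disintegration of the Lebesgue measure on the faces of a convex function. \emph{J. Funct. Anal.} 258, 2010.

\bibitem{CLS} C. Che, T. Lim and Y. Sun. Dual attainment in multi-period multi-asset martingale optimal transport and its computation. arXiv:2602.02996.

\bibitem{DM} H. De March. Quasi-sure duality for multi-dimensional martingale optimal transport. arXiv:1805.01757.

\bibitem{DMT} H. De March and N. Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47, 2019.

\bibitem{GHT} A. Galichon, P. Henry-Labord\`ere and N. Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} 24, 2014.

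\bibitem{GKL} N. Ghoussoub, Y.-H. Kim and T. Lim. Structure of optimal martingale transport plans in general dimensions. \emph{Ann. Probab.} 47, 2019.

\bibitem{Kellerer} H. G. Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67, 1984.

\bibitem{Larman} D. G. Larman. A compact set of disjoint line segments in $E^3$ whose end set has positive measure. \emph{Mathematika} 18, 1971.

\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 1993.

\bibitem{NWZ} M. Nutz, J. Wiesel and L. Zhao. Limits of semistatic trading strategies. \emph{Math. Finance} 33, 2023.

\bibitem{OS} J. Ob{\l}\'oj and P. Siorpaes. Structure of martingale transports in finite dimensions. arXiv:1702.08433.

\bibitem{Zaev} D. Zaev. On the Monge--Kantorovich problem with additional linear constraints. \emph{Math. Notes} 98, 2015.

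\end{thebibliography}

\end{document}
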